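\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rc}{\check R}
\newcommand{\h}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Complete spectrum of the open spin-1/2 XXZ chain\\ from one overlap of product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faldella, Kitanine and Niccoli on the eigenvalues and eigenstates of the inhomogeneous open XXZ chain with general boundary terms. The proof rests on one overlap between explicit product states, computed by a one-term recursion. This overlap shows that the left and right separated states are bases and gives their measure. No gauge-transformed algebra is needed. The resulting condition for the existence of the bases is necessary and sufficient, and the description of the eigenvalues holds for all boundary parameters.
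\end{abstract}

\section{Introduction}

The XXZ chain stays integrable for arbitrary magnetic fields at its two ends \cite{Skl88}. Non-diagonal fields break the conservation of the total spin, and ordinary Bethe equations survive only under a constraint linking the two boundaries \cite{Nep04,CLSW}. Without this constraint, the eigenvalues were studied through functional relations in \cite{CYSW}, and separation of variables (SOV) was carried out in \cite{Nic12} when one boundary matrix is triangular.

The general case is due to Faldella, Kitanine and Niccoli \cite{FKN}. Their main result (Theorem 5.3, with Corollary 5.1) concerns the transfer matrix of an inhomogeneous chain of $N$ sites. It says that the spectrum is simple, that the eigenvalues are the solutions of $N$ quadratic equations, and that the left and right eigenstates have factorized coordinates in explicit bases. The proof passes by a gauge transformation to a dynamical reflection algebra, uses its commutation, parity and quantum determinant relations, and pseudo-diagonalizes one generator. This construction was refined in \cite{KMNT} and remains in use \cite{NT26}.

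The shortest route known to us is that of Maillet and Niccoli \cite{MN18,MN19}. They generate $2^N$ covectors by applying transfer matrices to a single covector. If these form a basis, the spectrum follows by interpolation, so the difficulty is linear independence. For the open XXZ chain they obtain it for almost all parameters, by deformation from the rational chain, which is itself treated at large inhomogeneities. Explicit conditions on the parameters still come from the gauge-transformed construction. The right basis is built afterwards, from a vector defined implicitly as the dual of one element of the left basis \cite{MNV,Nic21}.

We reverse this order. We start from an explicit product vector and compute its overlap with the $2^N$ covectors directly (Proposition \ref{prop:overlap}). The overlap vanishes for all of them but one. Interpolation then gives the whole Gram matrix, which is diagonal. Thus both families are bases, under an explicit condition, and the measure is obtained at the same time.

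Several ingredients are borrowed. The product states are those of \cite{CLSW,FKN}, and their local properties go back to Baxter \cite{Bax73}. Lemma \ref{lem:global}(ii) is a gauge-free form of the action of the operator $\mathcal B_-$ on the reference state in \cite{FKN}. The factorization of the transfer matrix at the inhomogeneities is standard \cite{CYSW,Vla}. The interpolation arguments are those of \cite{MN19,MNV,Nic21}, and the normalization constant was computed by other means in \cite{KMNT}. Our contribution is the direct recursion for the overlap and its use to prove the basis property. All these ingredients are proved below. From the theory of integrable systems we assume only the Yang--Baxter equation and the commutativity of the transfer matrices.

The printed statement of \cite{FKN} needs corrections, most of which were made in \cite{KMN,KMNT}. In particular, it excludes too few instances of the boundary constraint. We prove the corrected theorem. We also show that the additional conditions are necessary for the bases to exist, and that simplicity of the spectrum can fail without them.

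Section 2 introduces the transfer matrix, and Section 3 the reference states. The SOV bases are constructed in Section 4. Section 5 contains the main theorem and its comparison with \cite{FKN}, and Section 6 treats scalar products. The appendix verifies the standard polynomial form of the transfer matrix.

\section{The open XXZ chain and its transfer matrix}

The space of states is $(\mathbb C^2)^{\otimes N}$. The bulk and boundary matrices are
\begin{equation}
R(u)=\begin{pmatrix}\sinh(u+\eta)&0&0&0\\0&\sinh u&\sinh\eta&0\\0&\sinh\eta&\sinh u&0\\0&0&0&\sinh(u+\eta)\end{pmatrix},
\end{equation}
\begin{equation}
K^\pm(u)=\frac1{\sinh\zeta_\pm}\begin{pmatrix}\sinh(\zeta_\pm+u)&\kappa_\pm e^{\tau_\pm}\sinh2u\\ \kappa_\pm e^{-\tau_\pm}\sinh2u&\sinh(\zeta_\pm-u)\end{pmatrix},
\end{equation}
with complex parameters such that $\sinh\zeta_\pm\ne0$. Given inhomogeneities $\xi_1,\dots,\xi_N$, put $u=\la-\eta/2$ and
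\begin{gather}
M_0(\la)=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1),\qquad
\hat M_0(\la)=R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),\notag\\
\T(\la)=\tr_0\big\{K^+_0(u+\eta)\,M_0(\la)\,K^-_0(u)\,\hat M_0(\la)\big\}.
\end{gather}
This is the transfer matrix of \cite{FKN}. By Sklyanin's theorem \cite{Skl88}, $[\T(\la),\T(\mu)]=0$ for all $\la,\mu$.

Let $\Rc=PR=RP$, where $P$ permutes the two factors, and let $\Rc_j$ denote $\Rc$ acting on the sites $j,j+1$. The Yang--Baxter equation reads
\begin{equation}\label{YB}
\Rc_{j+1}(a)\Rc_j(a+b)\Rc_{j+1}(b)=\Rc_j(b)\Rc_{j+1}(a+b)\Rc_j(a).
\end{equation}
With $\rho(u)=\sinh(\eta+u)\sinh(\eta-u)$, one checks on the entries that
\begin{gather}
\Rc(0)=\sinh\eta,\qquad \Rc(u)\Rc(-u)=\rho(u),\qquad K^\pm(u)K^\pm(-u)=\det K^\pm(u),\label{unit}\\
\tr_2\big\{K^+_2(u+\eta)\Rc_{12}(2u)\big\}=\sinh(2u+2\eta)\,K_1^+(u).\label{trace}
\end{gather}

\subsection{Basic properties}

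Write $X=\cosh2\la$ and $w(\la)=X^2-\cosh^2\eta=\sinh(2\la+\eta)\sinh(2\la-\eta)$. Define
\begin{equation}
f(\la)=c_\infty X^Nw(\la)+c_+(X+\cosh\eta)+c_-(X-\cosh\eta),
\end{equation}
where
\begin{gather*}
c_\infty=\frac{2^{1-N}\kappa_+\kappa_-\cosh(\tau_+-\tau_-)}{\sinh\zeta_+\sinh\zeta_-},\qquad
c_+=\prod_{n=1}^N\rho(\xi_n),\\
c_-=(-1)^N\coth\zeta_+\coth\zeta_-\prod_{n=1}^N\rho(\xi_n+i\pi/2).
\end{gather*}
The following standard fact is proved in the appendix.

\begin{proposition}\label{prop:poly}
$\T(\la)=f(\la)+w(\la)\,\mathcal P(X)$, where $\mathcal P$ is an operator-valued polynomial of degree less than $N$. In particular, $\T(-\la)=\T(\la)$.
\end{proposition}

For $h\in\{0,1\}$ let $\xi_n^{(h)}=\xi_n+(h-\frac12)\eta$ and $X_n^{(h)}=\cosh2\xi_n^{(h)}$. From now on we assume that
\begin{equation}\label{gen}
\sinh\eta\neq0,\quad \sinh(\xi_a\pm\xi_b+r\eta)\ne0,\quad \sinh(2\xi_a+2r\eta)\neq0\qquad(a\ne b,\ r=0,\pm1).
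\end{equation}
Equivalently, the $2N$ numbers $X_n^{(h)}$ are distinct and differ from $\pm\cosh\eta$. We set
\[
\T_n^{(h)}=\T(\xi_n^{(h)})/w(\xi_n^{(h)}).
\]
These operators factorize in terms of
\begin{align*}
\K_n^-(u)&=\Rc_{n-1}(u-\xi_{n-1})\cdots\Rc_1(u-\xi_1)\,K_1^-(u)\,\Rc_1(u+\xi_1)\cdots\Rc_{n-1}(u+\xi_{n-1}),\\
\K_n^+(u)&=\Rc_n(u+\xi_{n+1})\cdots\Rc_{N-1}(u+\xi_N)\,K_N^+(u)\,\Rc_{N-1}(u-\xi_N)\cdots\Rc_n(u-\xi_{n+1}).
\end{align*}
Note that $\K_n^-$ acts only on the sites $1,\dots,n$, and $\K_n^+$ only on the sites $n,\dots,N$.

\begin{proposition}\label{prop:fact}
For each $n$,
\begin{equation}\label{fact}
\T_n^{(1)}=\frac{\sinh\eta}{\sinh2\xi_n}\,\K_n^-(\xi_n)\K_n^+(\xi_n),\qquad
\T_n^{(0)}=-\frac{\sinh\eta}{\sinh2\xi_n}\,\K_n^+(-\xi_n)\K_n^-(-\xi_n).
\end{equation}
Consequently $\T(\xi_n^{(0)})\T(\xi_n^{(1)})$ is the scalar
\begin{equation}\label{qn}
q_n=\sinh^2\!\eta\;\sinh(2\eta+2\xi_n)\sinh(2\eta-2\xi_n)\det K^+(\xi_n)\det K^-(\xi_n)\prod_{j\ne n}\rho(\xi_n-\xi_j)\rho(\xi_n+\xi_j).
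\end{equation}
\end{proposition}

\begin{proof}
Regard the auxiliary space as the site $N+1$. Cancelling the permutations in $R=P\Rc=\Rc P$ gives $M_0K_0^-\hat M_0=\K^-_{N+1}(u)$. At $u=\pm\xi_n$, one of the two factors $\Rc_n$ in this product equals $\sinh\eta$, and the other is $\Rc_n(2u)$. Since $\K_n^-$ commutes with $\Rc_j$ for $j>n$,
\begin{equation}\label{U}
\K^-_{N+1}(\xi_n)=\sinh\eta\;\K_n^-(\xi_n)\Y_n(\xi_n),\qquad
\K^-_{N+1}(-\xi_n)=\sinh\eta\;\Y_n(-\xi_n)\K_n^-(-\xi_n),
\end{equation}
where
\begin{align*}
\Y_n(u)&=\Rc_N(u-\xi_N)\cdots\Rc_{n+1}(u-\xi_{n+1})\,\Rc_n(2u)\,\Rc_{n+1}(u+\xi_{n+1})\cdots\Rc_N(u+\xi_N)\\
&=\Rc_n(u+\xi_{n+1})\cdots\Rc_{N-1}(u+\xi_N)\,\Rc_N(2u)\,\Rc_{N-1}(u-\xi_N)\cdots\Rc_n(u-\xi_{n+1}).
\end{align*}
The second line follows from \eqref{YB}, applied from the middle outwards. In it, only $\Rc_N(2u)$ acts on the auxiliary space. By \eqref{trace}, the trace of $K^+_{N+1}(u+\eta)\Y_n(u)$ is therefore $\sinh(2u+2\eta)\K_n^+(u)$. Dividing by $w(u+\eta/2)=\sinh2u\,\sinh(2u+2\eta)$ and using that $\T$ is even, we get \eqref{fact}. Then \eqref{qn} follows from \eqref{unit}.
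\end{proof}

\section{Reference states}

We use the row and the column
\[
\omega(y)=(1,\,-y),\qquad v(y)=\begin{pmatrix}y\\1\end{pmatrix},\qquad\text{for which}\quad\omega(y)v(y)=0,
\]
and the two polynomials
\begin{equation}
p_\pm(y)=\frac{\kappa_\pm e^{\tau_\pm}+e^{\mp\zeta_\pm}y-\kappa_\pm e^{-\tau_\pm}y^2}{\sinh\zeta_\pm}.
\end{equation}

\begin{lemma}
For all $y,z,z',u$,
\begin{align}
\Rc(z-z')\big[v(ye^{-\eta-z})\otimes v(ye^{-z'})\big]&=\sinh(z-z'+\eta)\;v(ye^{-\eta-z'})\otimes v(ye^{-z}),\label{vv}\\
\big[\omega(ye^{\eta-z'})\otimes\omega(ye^{-z})\big]\Rc(z-z')&=\sinh(z-z'+\eta)\;\omega(ye^{\eta-z})\otimes\omega(ye^{-z'}),\label{ww}\\
\big[1\otimes\omega(ye^{-z})\big]\Rc(z-z')\big[1\otimes v(ye^{-z'})\big]&=\sinh(z-z')\;v(ye^{\eta-z'})\,\omega(ye^{-\eta-z}),\label{wv}\\
\omega(ye^{\pm u})\,K^\pm(u)\,v(ye^{\mp u})&=\sinh2u\;p_\pm(y).\label{wKv}
\end{align}
\end{lemma}

\begin{proof}
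Put $s=z-z'$. In the first three identities, each entry is either immediate or an instance of
$\sinh(s+\eta)=e^{\pm\eta}\sinh s+e^{\mp s}\sinh\eta$. For example, with $b=ye^{-z}$ and $b'=be^{s}$, the left side of \eqref{wv} is
\[
\begin{pmatrix}b'\sinh(s+\eta)-b\sinh\eta&-bb'\sinh s\\ \sinh s&b'\sinh\eta-b\sinh(s+\eta)\end{pmatrix}
=\sinh s\begin{pmatrix}b'e^\eta&-bb'\\1&-be^{-\eta}\end{pmatrix}.
\]
The last identity follows from $e^{\mp u}\sinh(\zeta+u)-e^{\pm u}\sinh(\zeta-u)=e^{\mp\zeta}\sinh2u$.
\end{proof}

On $m$ consecutive sites, define the product states
\[
\bra{y;z_1,\dots,z_m}=\bigotimes_{j=1}^m\omega\big(ye^{(m-j)\eta-z_j}\big),\qquad
\ket{y;z_1,\dots,z_m}=\bigotimes_{j=1}^m v\big(ye^{-(m-j)\eta-z_j}\big).
\]
Identities \eqref{vv} and \eqref{ww} give the following \emph{exchange rule}. On the $j$-th and $(j+1)$-th factors, $\Rc(s)$ exchanges $z_j$ with $z_{j+1}$ and multiplies the state by $\sinh(s+\eta)$. This holds for the vector if $s=z_j-z_{j+1}$, and for the covector if $s=z_{j+1}-z_j$.

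Fix a root $x$ of $p_+$; one exists even if $\kappa_+=0$. By \eqref{wKv}, $\omega(xe^u)K^+(u)v(xe^{-u})=0$. Hence
\begin{equation}\label{g}
\omega(xe^{u})K^+(u)=g(u)\,\omega(xe^{-u}),\qquad K^+(u)v(xe^{-u})=g(-u)\,v(xe^{u}),
\end{equation}
where
\[
g(u)=\frac{\sinh(\zeta_++u)-x\kappa_+e^{u-\tau_+}\sinh2u}{\sinh\zeta_+}.
\]
By \eqref{unit}, $g(u)g(-u)=\det K^+(u)$. The reference states are
\begin{equation}
\bra\Omega=\bra{x;\xi_1,\dots,\xi_N},\qquad\ket{\bar\Omega}=\ket{x;\xi_1,\dots,\xi_N}.
\end{equation}
We write $y_n=xe^{(N-n)\eta}$, so that the $n$-th factor of $\bra\Omega$ is $\omega(y_ne^{-\xi_n})$.

\begin{lemma}\label{lem:global}
Let
\begin{align*}
a_n(u)&=g(u)\prod_{j>n}\sinh(u+\xi_j+\eta)\sinh(u-\xi_j+\eta),\\
b_n(u)&=p_-\big(xe^{(N+1-2n)\eta}\big)\prod_{j<n}\sinh(u+\xi_j+\eta)\sinh(u-\xi_j).
\end{align*}
\textup{(i)} On the sites $n,\dots,N$,
\[
\bra{x;-u,\xi_{n+1},\dots,\xi_N}\,\K_n^+(u)=a_n(u)\,\bra{x;u,\xi_{n+1},\dots,\xi_N}.
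\]
\textup{(ii)} On the sites $1,\dots,n$, with the row $\omega$ acting on the site $n$,
\[
\big[1\otimes\omega(y_ne^{-u})\big]\,\K_n^-(u)\,\ket{y_n;\xi_1,\dots,\xi_{n-1},-u}=\sinh2u\;b_n(u)\,\ket{y_{n-1};\xi_1,\dots,\xi_{n-1}}.
\]
\end{lemma}

\begin{proof}
(i) The exchange rule carries the argument $-u$ to the site $N$. There \eqref{g} changes it to $u$, and the exchange rule carries it back.

(ii) By the exchange rule, the factors to the right of $K_1^-$ turn the vector into
\[
\prod_{j<n}\sinh(u+\xi_j+\eta)\;\ket{y_n;-u,\xi_1,\dots,\xi_{n-1}}.
\]
Now apply \eqref{wv} to $\Rc_j(u-\xi_j)$ for $j=n-1,\dots,1$, with $y=y_ne^{-(n-1-j)\eta}$, $z=u$ and $z'=\xi_j$. Each step contracts the site $j+1$ and gives a factor $\sinh(u-\xi_j)$. It leaves the column $v(y_{n-1}e^{-(n-1-j)\eta-\xi_j})$ on the site $j$, and passes the row $\omega(ye^{-\eta-u})$ to the next step. What remains is the number $\omega(y'e^{-u})K^-(u)v(y'e^u)$, with $y'=y_ne^{-(n-1)\eta}=xe^{(N+1-2n)\eta}$. It is given by \eqref{wKv}.
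\end{proof}

\section{SOV bases generated by the transfer matrix}

For $\h\in\{0,1\}^N$, let
\begin{equation}\label{basis}
\bra\h=\bra\Omega\prod_{n=1}^N\big(\T_n^{(0)}\big)^{h_n},\qquad
\ket\h=\prod_{n=1}^N\big(\T_n^{(1)}\big)^{1-h_n}\ket{\bar\Omega},\qquad
V_\h=\prod_{b<a}\big(X_a^{(h_a)}-X_b^{(h_b)}\big).
\end{equation}
Write $\one=(1,\dots,1)$, and define
\begin{equation}\label{Z}
Z=\sinh^N\!\eta\;\prod_{n=1}^Ng(-\xi_n)\,p_-\big(xe^{(N+1-2n)\eta}\big)\;\prod_{j<n}\rho(\xi_n-\xi_j)\sinh(\xi_n+\xi_j)\sinh(\xi_n+\xi_j-\eta),
\end{equation}
where the last product runs over all pairs $j<n$. This section proves the following theorem.

\begin{theorem}\label{th:basis}
For all $\h,\h'$,
\begin{equation}\label{gram}
\langle\h|\h'\rangle=\delta_{\h,\h'}\,Z\,V_\one/V_\h .
\end{equation}
Each of the families $\bra\h$ and $\ket\h$ is a basis if and only if
\begin{equation}\label{cond}
g(-\xi_n)\ne0\quad\text{and}\quad p_-\big(xe^{(N+1-2n)\eta}\big)\neq0\qquad\text{for }n=1,\dots,N.
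\end{equation}
\end{theorem}

\subsection{Overlap with the reference state}

\begin{proposition}\label{prop:overlap}
$\langle\h|\bar\Omega\rangle=Z\,\delta_{\h,\one}$.
\end{proposition}

\begin{proof}
Apply the factors in $\bra\h$ in the order $n=1,\dots,N$. After $n$ steps the covector has the form
\begin{equation}\label{psi}
\bra{\psi_n}\otimes\bra{x;\xi_{n+1},\dots,\xi_N},
\end{equation}
where $\bra{\psi_n}$ is a covector on the first $n$ sites. Indeed, this holds for $n=0$. By \eqref{fact} and Lemma \ref{lem:global}(i) with $u=-\xi_n$, it passes from $n-1$ to $n$ with
\[
\bra{\psi_n}=\begin{cases}
\bra{\psi_{n-1}}\otimes\omega(y_ne^{-\xi_n})&\text{if }h_n=0,\\[4pt]
\dfrac{\sinh\eta}{\sinh2u}\,a_n(u)\,\big[\bra{\psi_{n-1}}\otimes\omega(y_ne^{-u})\big]\K_n^-(u)&\text{if }h_n=1.
\end{cases}
\]
Let $m_n=\langle\psi_n|y_n;\xi_1,\dots,\xi_n\rangle$, so that $m_0=1$ and $m_N=\langle\h|\bar\Omega\rangle$. The last factor of the vector in $m_n$ is $v(y_ne^{-\xi_n})$, so $m_n=0$ if $h_n=0$. If $h_n=1$, Lemma \ref{lem:global}(ii) applies. In both cases
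\[
m_n=h_n\,\sinh\eta\;a_n(-\xi_n)\,b_n(-\xi_n)\;m_{n-1}.
\]
For $\h=\one$, the product of these coefficients is \eqref{Z}.
\end{proof}

\subsection{Orthogonality and the SOV measure}

\begin{proof}[Proof of Theorem \ref{th:basis}]
Put $\varphi(Y)=\bra\Omega Y\ket{\bar\Omega}$. We first show that
\begin{equation}\label{vanish}
\varphi\big(\T(\la_1)\cdots\T(\la_m)\big)=0\qquad\text{for }0\le m<N.
\end{equation}
For any $\h$, Proposition \ref{prop:poly} and Lagrange interpolation express $\T(\la)$ as a linear combination of the identity and $\T_1^{(h_1)},\dots,\T_N^{(h_N)}$. Since $\T_n^{(0)}\T_n^{(1)}$ is a scalar, $\bra\h\T_n^{(h_n)}$ is a multiple of the covector obtained by changing $h_n$ alone. So $\bra\Omega\T(\la_1)\cdots\T(\la_m)$ is a combination of covectors $\bra\h$ with $\sum_nh_n\le m$. Proposition \ref{prop:overlap} now gives \eqref{vanish}.

The operator $(\T_n^{(0)})^{h_n}(\T_n^{(1)})^{1-h'_n}$ is a scalar if $h_n\ne h'_n$, and equals $\T_n^{(1-h_n)}$ if $h_n=h'_n$. Hence \eqref{vanish} gives $\langle\h|\h'\rangle=0$ for $\h\neq\h'$.

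For the diagonal entries, fix $a$ and all $h_b$ with $b\ne a$, and let $Y=\prod_{b\ne a}\T_b^{(1-h_b)}$. Since $\varphi(Y)=0$, the quotient $\varphi(\T(\la)Y)/w(\la)$ is a polynomial in $X$ of degree less than $N$. By \eqref{vanish} it vanishes at $X_b^{(h_b)}$ for each $b\ne a$, because $\T_b^{(h_b)}Y$ is a scalar times $N-2$ transfer matrices. It is therefore equal to $C\prod_{b\ne a}(X-X_b^{(h_b)})$ for some constant $C$. Its value at $X_a^{(1-h_a)}$ is $\langle\h|\h\rangle$, so
\[
\langle\h|\h\rangle\prod_{b\ne a}\big(X_a^{(h_a)}-X_b^{(h_b)}\big)=C\prod_{b\neq a}\big(X_a^{(0)}-X_b^{(h_b)}\big)\big(X_a^{(1)}-X_b^{(h_b)}\big).
\]
The right side does not depend on $h_a$. Thus $\langle\h|\h\rangle V_\h$ is independent of $\h$. At $\h=\one$ it equals $ZV_\one$, which proves \eqref{gram}.

By \eqref{gen}, condition \eqref{cond} is equivalent to $Z\ne0$. If it holds, the Gram matrix is invertible and both families are bases. If $Z=0$, every $\bra\h$ annihilates $\ket{\bar\Omega}\neq0$, and every $\ket\h$ is annihilated by $\bra\Omega\ne0$. Then neither family is a basis.
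\end{proof}

\section{SOV solution of the $\T(\la)$-spectral problem}

\subsection{Eigenvalues and eigenstates}

Let $\Sigma_\T$ be the set of eigenvalue functions of the family $\T(\la)$. As in \cite{FKN}, the spectrum is called simple if each of them has only one eigenstate up to normalization. For a function $t$ we write $t_n^{(h)}=t(\xi_n^{(h)})/w(\xi_n^{(h)})$.

\begin{theorem}\label{th:main}
Let the inhomogeneities satisfy \eqref{gen}.
\begin{itemize}
\item[\textup{I)}] For all boundary parameters, $\Sigma_\T$ is the set of functions $t(\la)=f(\la)+w(\la)P(\cosh2\la)$, with $P$ a polynomial of degree less than $N$, such that
\begin{equation}\label{system}
t(\xi_n-\eta/2)\,t(\xi_n+\eta/2)=q_n,\qquad n=1,\dots,N.
\end{equation}
\item[\textup{II)}] If a root $x$ of $p_+$ satisfies \eqref{cond}, the spectrum is simple. The right and left eigenstates for $t\in\Sigma_\T$ are, uniquely up to normalization,
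\begin{equation}\label{eig}
\ket t=\sum_\h\prod_{n=1}^N\big(t_n^{(0)}\big)^{h_n}\,V_\h\,\ket\h,\qquad
\bra t=\sum_\h\prod_{n=1}^N\big(t_n^{(1)}\big)^{1-h_n}\,V_\h\,\bra\h.
\end{equation}
\end{itemize}
\end{theorem}

By interpolation, $t$ is an affine function of the $N$ unknowns $t(\xi_n-\eta/2)$. In these unknowns, \eqref{system} is the quadratic system of \cite[Corollary 5.1]{FKN}, in the corrected form given in \cite{KMN}.

\begin{proof}
By Propositions \ref{prop:poly} and \ref{prop:fact}, every eigenvalue has the stated form and satisfies \eqref{system}.

Assume \eqref{cond}. An eigenvector $\ket\psi$ with eigenvalue $t$ has coordinates
\[
\langle\h|\psi\rangle=\langle\Omega|\psi\rangle\prod_n\big(t_n^{(0)}\big)^{h_n}.
\]
By Theorem \ref{th:basis} it is proportional to $\ket t$. Conversely, let $t$ be a solution of \eqref{system} of the stated form. By \eqref{gram}, $\langle\h|t\rangle=ZV_\one\prod_n(t_n^{(0)})^{h_n}$. In particular $\ket t\ne0$. The function
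\[
\bra\h\big(\T(\la)-t(\la)\big)\ket t\big/w(\la)
\]
is a polynomial in $X$ of degree less than $N$. It vanishes at each of the $N$ points $X_n^{(h_n)}$. For $h_n=0$ this follows from the definition of $\bra\h$. For $h_n=1$ it follows from $\T_n^{(0)}\T_n^{(1)}=t_n^{(0)}t_n^{(1)}$. So the polynomial is zero for every $\h$, and $\ket t$ is an eigenvector. The same argument applies to $\bra t$, with the basis $\ket\h$ and the indices $0$ and $1$ exchanged. This proves II), and also I) under \eqref{cond}.

It remains to extend I) to all boundary parameters. Those for which \eqref{cond} holds are dense: first perturb $K^+$ so that all $\det K^+(\xi_n)\neq0$, and then perturb $K^-$.

View \eqref{system} as $N$ equations for the $N$ coefficients of $P$. Their quadratic parts are nonzero multiples of $P(X_n^{(0)})P(X_n^{(1)})$. These vanish simultaneously only for $P=0$, since $P$ would otherwise have $N$ distinct roots. The solutions therefore form a bounded algebraic set, which is finite. An isolated zero of a holomorphic map $\mathbb C^N\to\mathbb C^N$ persists under small perturbations of the map \cite[Chapter 5]{GH}. Hence any solution $t$ is a limit of solutions at boundary parameters satisfying \eqref{cond}. A limit point of the corresponding unit eigenvectors is an eigenvector with eigenvalue $t$.
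\end{proof}

\subsection{Range of validity and Nepomechie's constraint}

This subsection compares Theorem \ref{th:main} with the statement in \cite{FKN}. It plays no part in the proof.

\paragraph{The bases.} In terms of the gauge parameters $\alpha,\beta$ of \cite{FKN}, put $x=e^{(\beta-\alpha-2)\eta}$. The gauge condition of their Theorem 5.1 becomes $p_+(x)=0$, and their reference states are $(-1)^N\bra\Omega$ and $\ket{\bar\Omega}$. They generate the left and right bases with operators which, up to scalars, are
\[
\omega(xe^{-\eta-u})\,\K^-_{N+1}(u)\,c\quad\text{at }u=-\xi_n,\qquad\qquad
r\,\K_{N+1}^-(u)\,v(xe^{\eta+u})\quad\text{at }u=\xi_n.
\]
Here the rows and columns, including a column $c$ and a row $r$, are contracted with the auxiliary space. By the exchange rule,
\[
\bra{xe^{-\eta};-u,\xi_{n+1},\dots,\xi_N,u}\,\Y_n(u)\ \propto\ \bra{xe^{-\eta};u,\xi_{n+1},\dots,\xi_N,-u}.
\]
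Consider the covector \eqref{psi} after $n-1$ steps. By \eqref{U}, the first operator replaces $\xi_n$ by $-\xi_n$ in it and then applies $\K_n^-(-\xi_n)$, up to a factor depending only on $n$. This is also how $\T_n^{(0)}$ acts. The same computation on vectors, with the second identity in \eqref{g}, relates the second operator to $\T_n^{(1)}$. So, when all $g(-\xi_n)\ne0$, the states of \cite{FKN} are \eqref{basis} up to products of one-site constants. These constants are absorbed in the factors $Q_\tau$ and $\bar Q_\tau$ of their eigenstates, which are therefore \eqref{eig}.

\paragraph{The hypotheses.} Only part of \eqref{gen} is listed in \cite{FKN}, but the rest is needed for the denominators in their interpolation formulas. Their proof also uses $q_n\ne0$, which implies $g(-\xi_n)\ne0$. The term with $c_\infty$ is missing from their formula for the eigenvalues and was restored in \cite{KMN}.

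For $\kappa_\pm\neq0$, define $\alpha_\pm,\beta_\pm$ by $2\kappa_\pm\sinh(\beta_\pm+\alpha_\pm)=e^{\zeta_\pm}$ and $2\kappa_\pm\sinh(\beta_\pm-\alpha_\pm)=e^{-\zeta_\pm}$. The roots of $p_+$ are $x=\epsilon_+e^{\tau_+-\epsilon_+(\alpha_+-\beta_+)}$ with $\epsilon_+=\pm1$. The equation $p_-(xe^{(N+1-2n)\eta})=0$ then reads
\[
e^{(N+1-2n)\eta}=\epsilon_+\epsilon_-\,e^{\tau_--\tau_++\epsilon_-(\alpha_-+\beta_-)+\epsilon_+(\alpha_+-\beta_+)}\qquad\text{for some }\epsilon_-=\pm1,
\]
which is Nepomechie's constraint \cite{Nep04}. In \cite{FKN} it is excluded only for $n=1$ (left basis) or $n=N$ (right basis). The full list of $N$ conditions appears in \cite[Section 4.1]{KMNT}, and Theorem \ref{th:basis} shows that all of them are necessary for either basis. If the constraint holds for one root of $p_+$, part II) can still be applied with the other root, provided that root satisfies \eqref{cond}.

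\paragraph{An example.} If the constraint holds for both roots, simplicity can fail. Let $N\geq2$ and $\delta=(N-1)\eta$, and take $(\zeta_-,\kappa_-,\tau_-)=(-\zeta_+,\kappa_+,\tau_++\delta)$. Then $K^-(u)=DK^+(-u)D^{-1}$ with $D=\operatorname{diag}(e^\delta,1)$. For either root $x$, \eqref{g} gives
\[
\omega(xe^{\delta-u})K^-(u)=g(-u)\,\omega(xe^{\delta+u}).
\]
By Lemma \ref{lem:global}(i) and the exchange rule, at $u=-\xi_n$ we get
\[
\bra\Omega\,\K_n^+(u)\K_n^-(u)=\det K^+(u)\prod_{j\ne n}\sinh(u+\xi_j+\eta)\sinh(u-\xi_j+\eta)\;\bra\Omega .
\]
The coefficient does not depend on the root. Two distinct roots thus give two independent left eigenstates of $\T(\la)$ with the same eigenvalue. For generic $\eta,\zeta_+,\kappa_+$ the constraint with $n=N$ does not hold, so this case is not excluded by \cite[Theorem 5.4]{FKN}. Product eigenstates of this kind are the spin helices of \cite{PZK}. Other degeneracies at constrained boundaries are described in \cite{WCCZ}.

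\section{Scalar products}

The determinant formula of \cite[Section 6]{FKN} follows at once, with an explicit prefactor.

\begin{proposition}
For arbitrary numbers $\mu_n^{(h)}$ and $\nu_n^{(h)}$, let
\[
\bra\mu=\sum_\h\prod_n\mu_n^{(h_n)}\,V_\h\bra\h,\qquad \ket\nu=\sum_\h\prod_n\nu_n^{(h_n)}\,V_\h\ket\h .
\]
Then
\[
\langle\mu|\nu\rangle=Z\,V_\one\;\det_{1\le a,b\le N}\Big[\sum_{h=0}^1\mu_a^{(h)}\nu_a^{(h)}\big(X_a^{(h)}\big)^{b-1}\Big].
\]
This applies in particular to the eigenstates \eqref{eig}.
\end{proposition}

\begin{proof}
By \eqref{gram}, $\langle\mu|\nu\rangle=ZV_\one\sum_\h V_\h\prod_a\mu_a^{(h_a)}\nu_a^{(h_a)}$. Write $V_\h$ as a Vandermonde determinant and sum over each $h_a$ in the row $a$.
\end{proof}

\section*{Conclusion and outlook}

The existence of the SOV bases for the open XXZ chain reduces to a single overlap of product states. Its factors display the exact conditions on the boundary parameters, and the measure, the spectrum and the scalar products follow from it by interpolation. The recursion uses only local identities of Baxter's type, so it is natural to try it on the open XYZ chain. The homogeneous limit, where \eqref{gen} fails, is not treated here.

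\appendix
\section{Polynomial form of the transfer matrix}

We prove Proposition \ref{prop:poly}.

\emph{Parity.} The identity $\sigma_0^yR^{t_0}(u)\sigma_0^y=-R(-u-\eta)$ gives $\hat M_0(\la)=(-1)^N\sigma_0^yM_0^{t_0}(-\la)\sigma_0^y$. Writing out the trace with two auxiliary spaces $0$ and $0'$, we obtain
\[
\T(\la)=\frac{(-1)^{N+1}}{\sinh\zeta_+\sinh\zeta_-}\;k_+(\la)\,M_0(\la)M_{0'}(-\la)\,k_-(\la),
\]
where, omitting the subscripts $\pm$ of the boundary parameters,
\begin{align*}
k_+(\la)&=\big(\kappa e^{-\tau}\sinh(2\la+\eta),\,-\sinh(\zeta+\la+\tfrac\eta2),\,\sinh(\zeta-\la-\tfrac\eta2),\,-\kappa e^{\tau}\sinh(2\la+\eta)\big),\\
k_-(\la)&=\big(-\kappa e^{\tau}\sinh(2\la-\eta),\,\sinh(\zeta+\la-\tfrac\eta2),\,-\sinh(\zeta-\la+\tfrac\eta2),\,\kappa e^{-\tau}\sinh(2\la-\eta)\big)^t.
\end{align*}
The identity
\[
\sinh\eta\,\sinh(\zeta+\la-\tfrac\eta2)-\sinh2\la\,\sinh(\zeta-\la+\tfrac\eta2)=\sinh(\eta-2\la)\sinh(\zeta-\la-\tfrac\eta2),
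\]
used for $\zeta$ and for $-\zeta$, shows that
\[
k_+(-\la)\Rc(2\la)=\sinh(\eta-2\la)\,k_+(\la),\qquad\Rc(2\la)k_-(\la)=\sinh(\eta-2\la)\,k_-(-\la).
\]
The Yang--Baxter equation gives $\Rc(2\la)M_0(\la)M_{0'}(-\la)=M_0(-\la)M_{0'}(\la)\Rc(2\la)$. Placing this between $k_+(-\la)$ and $k_-(\la)$ yields $\T(\la)=\T(-\la)$.

\emph{Degree.} Under $u\to u+i\pi$, each of $R(u)$ and $K^\pm(u)$ is conjugated by $\sigma_0^z$ and changes sign. Hence $\T$ is $i\pi$-periodic and, being even, is a polynomial in $X$. As $\la\to+\infty$, the $R$-matrices are diagonal to leading order and $K^\pm$ are off-diagonal. The auxiliary spin is then opposite in $M_0$ and in $\hat M_0$, so each site contributes $e^{2\la}/4$. The two boundary matrices contribute $e^{4\la}\kappa_+\kappa_-\cosh(\tau_+-\tau_-)/(2\sinh\zeta_+\sinh\zeta_-)$. Thus $\T(\la)=c_\infty X^{N+2}+O(X^{N+1})$.

\emph{Special values.} We have $K^-(0)=1$ and $K^-(i\pi/2)=i\coth\zeta_-\,\sigma^z$. By \eqref{unit} and the shift property above, $M_0K_0^-\hat M_0$ equals $\prod_n\rho(\xi_n)$ at $u=0$. At $u=i\pi/2$ it equals $(-1)^N\,i\coth\zeta_-\prod_n\rho(\xi_n+i\pi/2)\,\sigma_0^z$. Taking the trace with $K^+(u+\eta)$ gives
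\[
\T(\eta/2)=2c_+\cosh\eta,\qquad\T(\eta/2+i\pi/2)=-2c_-\cosh\eta.
\]
So $\T-f$ has degree at most $N+1$ in $X$ and vanishes at $X=\pm\cosh\eta$. It is therefore divisible by $w$ when $\cosh\eta\ne0$, and for all $\eta$ by continuity. \qed

\end{document}
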